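\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The growth exponent of torsion on $\Q$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the order $N$ of a torsion point on a non-CM $\Q$-curve can grow with the degree $d$ of the number field, uniformly over all such curves and all fields. We prove that the exact exponent of growth is one of $1/2$, $2/3$ and $1$. It is smaller than $1$ if and only if Elkies' conjecture on the rational points of $X_0^*(n)$ holds. It equals $1/2$ if and only if, in addition, Serre's uniformity conjecture holds for $\Q$-curves. This follows from an unconditional inequality $d\gg_\varepsilon N_1N_2^{3/2}N^{-\varepsilon}$, where $N=N_1N_2$ and $N_1$ collects the small primes and the primes at which the isogeny class gives a rational point on an Atkin--Lehner quotient.

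By the same method we show that the uniform boundedness of non-CM isogenies in every degree is equivalent to the bound $N\ll d^{1/2+\varepsilon}$ for non-CM elliptic curves whose $j$-invariant has bounded degree.
\end{abstract}

\section{Introduction}

Mazur \cite{Mazur77} classified the torsion subgroups of elliptic curves over $\Q$, and Merel \cite{Merel} showed that over number fields of degree $d$ the torsion is bounded in terms of $d$. Two questions follow from this work: which groups occur for a given small $d$, and how the torsion grows with $d$. This article concerns the second question for $\Q$-curves. We write $G_K$ for the absolute Galois group of a field $K$.

\begin{definition}
An elliptic curve over a number field is a \emph{$\Q$-curve} if its $\overline\Q$-isogeny class is stable under $G_\Q$.
\end{definition}

For $\Q$-curves, the first question has been answered in degree $2$ by Le Fourn and Najman \cite{LFN}, in prime degrees above $7$ by Cremona and Najman \cite{CN}, and in degrees $3$, $5$ and $7$ by Novak \cite{Novak}. The last two results use the fact that in odd degree a non-CM $\Q$-curve is isogenous to a curve with rational $j$-invariant. This fails in even degree.

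The second question is settled for CM curves, whose torsion has maximal order $d\log\log d$ by a theorem of Clark and Pollack \cite{CP15}. For non-CM curves one expects the order of a torsion point to be at most about $\sqrt d$ (see \cite{HS} and \cite{Bourdon}). Bourdon and Genao \cite{BG} gave a polynomial bound for curves isogenous to one with rational $j$-invariant. The closest result to ours is the following.

\begin{theorem}[Bourdon \cite{Bourdon}]\label{bourdon}
Let $E$ be a non-CM elliptic curve with $j(E)\in\Q$ over a number field of degree $d$. Then every torsion point of $E$ over this field has order $O_\varepsilon(d^{1/2+\varepsilon})$.
\end{theorem}

Let $X_0^*(n)$ be the quotient of $X_0(n)$ by its group of Atkin--Lehner involutions. Elkies \cite{Elkies} proved that the isogeny class of a non-CM $\Q$-curve $E$ gives a rational point on some $X_0^*(n)$.

\begin{definition}
The least such $n$ is the \emph{level} $M$ of $E$. The curve $E$ is \emph{central} if it itself underlies a rational point of $X_0^*(M)$. A prime is \emph{special} for $E$ if it divides some $n$ for which the isogeny class of $E$ gives a rational point on $X_0^*(n)$.
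\end{definition}

The central $\Q$-curves of level $1$ are the non-CM curves with rational $j$-invariant. For each prime $p\nmid M$, a central curve carries a projective representation $G_\Q\to\PGL_2(\F_p)$. We consider two open conjectures.

\begin{itemize}
\item[(E)] \emph{Elkies' conjecture} (\cite{Elkies}, in the form stated in \cite{HKL}). For all large $n$, every rational point of $X_0^*(n)$ is a cusp or a CM point.
\item[(S)] \emph{Serre's uniformity conjecture for $\Q$-curves.} For all large $p$ and all central non-CM $\Q$-curves of level prime to $p$, the image of $G_\Q\to\PGL_2(\F_p)$ contains $\PSL_2(\F_p)$.
\end{itemize}

In level $1$, statement (S) is the question asked by Serre in \cite{Serre72}. For work on other levels, see \cite{Ellenberg} and \cite{LeFourn}.

Our first result is unconditional, and its constant depends neither on the curve nor on its level.

\begin{theorem}\label{main}
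For every $\varepsilon>0$ there is a constant $c_\varepsilon>0$ with the following property. Let $E$ be a non-CM $\Q$-curve over a number field $K$ of degree $d$, and suppose that $E(K)$ has a point of order $N$. Write $N=N_1N_2$, where $N_2$ is the largest divisor of $N$ whose prime factors all exceed $1000$ and are not special for $E$. Then
\[
d\ge c_\varepsilon N^{-\varepsilon}N_1N_2^{3/2}.
\]
If $E$ is central, then $d\ge c_\varepsilon N^{-\varepsilon}N_1N_2^{2}$.
\end{theorem}

Let $\alpha$ be the infimum of the real numbers $a$ such that $N\ll_a d^a$ for all points of order $N$ on non-CM $\Q$-curves over number fields of degree $d$. Define $\alpha_0$ in the same way using central curves only.

\begin{theorem}\label{exponent}
The exponents $\alpha$ and $\alpha_0$ are as follows.
\begin{enumerate}
\item If \textup{(E)} is false, then $\alpha=\alpha_0=1$.
\item If \textup{(E)} is true and \textup{(S)} is false, then $\alpha=2/3$ and $\alpha_0=1/2$.
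\item If \textup{(E)} and \textup{(S)} are both true, then $\alpha=\alpha_0=1/2$, and in fact $N\ll\sqrt d$.
\end{enumerate}
\end{theorem}

\begin{remark}
We prove neither (E) nor (S), so we do not decide which case holds. Theorem \ref{exponent} shows that these conjectures are exactly what is missing. Extending Theorem \ref{bourdon} to all central $\Q$-curves is equivalent to (E). For all non-CM $\Q$-curves, any bound $N\ll d^{1-\delta}$ improves itself to $N\ll d^{2/3+\varepsilon}$, and any bound $N\ll d^{2/3-\delta}$ improves itself to $N\ll d^{1/2}$.
\end{remark}

At the divisors of the level we can remove both $\varepsilon$ and the constant.

\begin{theorem}\label{divisibility}
Let $E$ be a non-CM $\Q$-curve of level $M$ over a number field $K$ of degree $d$. If $E(K)$ has a point of order $N$ with $N\mid M$, then $\varphi(N)$ divides $2d$.
\end{theorem}

Finally, the method applies beyond $\Q$-curves.

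\begin{theorem}\label{boundedj}
The following statements are equivalent.
\begin{enumerate}
\item For every $k$, only finitely many curves $X_0(n)$ have a non-cuspidal non-CM point of degree at most $k$.
\item For every $k$ and $\varepsilon>0$, a torsion point over a number field of degree $d$ on a non-CM elliptic curve $E$ with $[\Q(j(E)):\Q]\le k$ has order $O_{k,\varepsilon}(d^{1/2+\varepsilon})$.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (1) is Hypothesis 3 of \cite{Bourdon}, and statement (2) is Hypothesis 4 of that paper up to the $\varepsilon$. A weaker form of the implication from (1) to (2) was stated in \cite[Theorem 1.7]{CP18}. As explained in \cite{Bourdon}, its proof depends on a ramification bound which contains an error.
\end{remark}

In Section \ref{general} we express degrees of torsion points as sizes of orbits and separate the contributions of different primes. Using inertia to control entanglement goes back to Serre \cite{Serre72} and is also central in \cite{BG} and \cite{Bourdon}. Section \ref{arbitrary} gives a lower bound which is valid at every prime, and proves Theorem \ref{divisibility}. Section \ref{nonspecial} gives a stronger bound at large non-special primes and completes the proof of Theorem \ref{main}. Theorems \ref{exponent} and \ref{boundedj} are proved in Section \ref{final}.

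\section{General results}\label{general}

We fix a non-CM $\Q$-curve $E$. We write $\chi$ for the cyclotomic character and $v_p$ for the $p$-adic valuation.

\subsection{Isogeny graphs}

We recall the description of $\Q$-curves due to Elkies \cite{Elkies} and Ribet \cite{Ribet}. Let $V=(\varprojlim E[n])\otimes\Q$. For $\sigma\in G_\Q$ and nonzero $\mu\in\operatorname{Hom}(E^\sigma,E)\otimes\Q$, the map $g=\mu\circ\sigma$ is an automorphism of $V$. These automorphisms form a group $\G$ containing $\Q^\times$, and $\sigma\mapsto g$ is a surjective homomorphism $G_\Q\to\G/\Q^\times$. By the Weil pairing,
\[
\det g=\deg(\mu)\chi(\sigma).
\]
Hence $\deg g:=\deg\mu\in\Q_{>0}$ depends only on $g$. We let $\Gamma$ be the normal subgroup of $\G$ consisting of the elements of degree $1$.

Each $\widehat\Z$-lattice $L\subset V$ is the Tate module of a curve $E_L$ isogenous to $E$, with torsion subgroup $V/L$. We have $E_L\cong E_{L'}$ exactly when $L'\in\Q^\times L$, and $(E_L)^\sigma\cong E_{gL}$. The homothety classes of the local lattices $L_p$ are the vertices of a $(p+1)$-regular tree $\T_p$, the $p$-isogeny graph over $\overline\Q$. A point of $X_0^*(n)$ coming from the isogeny class of $E$ amounts to an unoriented path of length $v_p(n)$ in each $\T_p$. The point is rational if and only if all these paths are stable under $\G$.

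The orbits of $\G$ on $\T_p$ are finite. So $\G$ either fixes a vertex, or stabilizes a unique edge, which some element inverts. The second case occurs exactly for $p\mid M$, and $M$ is squarefree. A curve $E_L$ is central when $L_p$ is a fixed vertex for $p\nmid M$ and an endpoint of the stable edge for $p\mid M$.

An element $g\in\G$ inverts an edge of $\T_p$ if and only if $v_p(\deg g)$ is odd. Thus $\deg g$ is a square times a divisor $m_\sigma$ of $M$. The kernel of $\sigma\mapsto m_\sigma\in\Q^\times/\Q^{\times2}$ cuts out a polyquadratic field $F$ with $\Gal(F/\Q)=\G/\Q^\times\Gamma$. The squarefree integers $m_\sigma$, for $\sigma\in\Gal(F/\Q)$, are pairwise distinct.

We fix a central curve $E_0=E_{L_0}$ and a basis of $L_0$. Then $j(E_0)\in F$, and $E_0^\sigma$ is joined to $E_0$ by a cyclic isogeny of degree $m_\sigma$. We choose a model of $E_0$ over $F$, with Galois representation $\rho=(\rho_p)_p$. Then
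\[
\Gamma=\pm\rho(G_F)\subset\GL_2(\widehat\Z).
\]

For $p\nmid M$, the action of $\G$ on the neighbours of $L_{0,p}$ is the projective representation of the introduction. We denote its image by $\overline G_p\subset\PGL_2(\F_p)$. An orbit of size $1$ or $2$ on $\mathbb P^1(\F_p)$ gives a stable path of length $1$ or $2$. So there is no such orbit when $p$ is not special.

\subsection{Degrees and orbits}

Let $z=(L,x)$, where $x\in V/L$ has order $N$. We write $z_p=(L_p,x_p)$ for its component at $p$.

\begin{lemma}\label{degree}
If the pair $(E_L,x)$ has a model over a number field of degree $d$, then $[F:\Q]\cdot\#(\Gamma z)$ divides $2d$.
\end{lemma}

\begin{proof}
The degree of the corresponding point of $X_1(N)$ divides $d$. It equals the index in $\G$ of the stabilizer of $\Q^\times z$. If $gz=cz$ with $c\in\Q^\times$, comparing covolumes gives $\deg g=c^2$. So this stabilizer is $\Q^\times H$, where $H$ is the stabilizer of $z$ in $\Gamma$. Its index is $[F:\Q]\cdot[\Gamma:\pm H]$.
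\end{proof}

\begin{lemma}\label{elementary}
Suppose that $x_p$ has order $p^n$ with $n\ge1$.
\begin{enumerate}
\item If $h\in\GL_2(\Q_p)$ fixes $z_p$, then $\det(h-1)\equiv0\pmod{p^n}$.
\item The orbit of $z_p$ under $\SL_2(\Z_p)$ has at least $p^{2n}(1-p^{-2})$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
In a suitable basis of $L_p$, the matrix $h-1$ is integral and its first column is divisible by $p^n$. This gives (1).

The stabilizer of $z_p$ in $\SL_2(\Q_p)$ has index $p^{2n}(1-p^{-2})$ in $\SL(L_p)$. The groups $\SL(L_p)$ and $\SL_2(\Z_p)$ are conjugate under $\GL_2(\Q_p)$, so they have the same Haar measure. This gives (2).
\end{proof}

Let $\Gamma^{(p)}$ be the group of $g\in\Gamma$ with $g_\ell=1$ for all primes $\ell>p$, and let $\Gamma_p$ be its projection to $\GL_2(\Z_p)$. Both groups are closed and normalized by $\G$.

\begin{lemma}\label{product}
We have $\#(\Gamma z)\ge\prod_{p\mid N}\#(\Gamma_pz_p)$.
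\end{lemma}

\begin{proof}
The orbit $\Gamma^{(p)}z$ maps onto $\Gamma_pz_p$, with fibres of equal size. For a prime $p'<p$, the fibre over $z_p$ contains $\Gamma^{(p')}z$. The claim follows by induction on the primes dividing $N$.
\end{proof}

\subsection{Inertia groups}\label{inertiasection}

Since $F$ is polyquadratic, its ramification indices divide $4$. An elliptic curve over a local field becomes semistable over an extension of degree dividing $24$ of the maximal unramified extension \cite[\S5.6]{Serre72}. So for each $p$ we can choose an extension $k_p/\Q_p^{\rm nr}$ which contains $F$, has degree dividing $96$, and over which $E_0$ is semistable. Let $I_p=\Gal(\overline k_p/k_p)$. For $\ell\ne p$ the group $\rho_\ell(I_p)$ is unipotent, and it is trivial if the reduction is good.

\begin{lemma}\label{inertia}
We have $\rho_p(I_p)\subset\Gamma_p$.
\end{lemma}

\begin{proof}
This is clear for good reduction, so suppose that the reduction is multiplicative and let $\tau\in I_p$. The matrix $\rho_p(\tau)$ is triangular in a suitable basis, so its supernatural order divides $(p-1)p^\infty$. For $\ell\neq p$, the element $\rho_\ell(\tau)$ is pro-$\ell$. In the procyclic group generated by $\rho(\tau)$, take the component of $\rho(\tau)$ whose order involves only primes at most $p$. It lies in $\Gamma^{(p)}$ and projects to $\rho_p(\tau)$.
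\end{proof}

Suppose that the reduction over $k_p$ is ordinary or multiplicative. Then $I_p$ acts on $L_{0,p}$ by triangular matrices with diagonal $(\chi,1)$. The group $\chi(I_p)$ contains a procyclic subgroup $U$ whose index in $\Z_p^\times$ divides $192$. Choose $\tau\in I_p$ such that $u_0=\chi(\tau)$ generates $U$ topologically. Then $\rho_p(\tau)=1+(u_0-1)\pi$ for an idempotent $\pi\in M_2(\Q_p)$ of rank $1$. By Lemma \ref{inertia},
\begin{equation}\label{torus}
t(u):=1+(u-1)\pi\in\Gamma_p\qquad\text{for all }u\in U.
\end{equation}
We let $\xi$ and $\eta$ be primitive vectors of $L_{0,p}$ spanning the image and the kernel of $\pi$.

\section{Torsion at an arbitrary prime}\label{arbitrary}

\subsection{Eliminating large stable subgroups}

We first show that the lines $\xi$ and $\eta$ cannot be stable modulo a large power of $p$. The argument follows Mazur \cite{Mazur78}. His method was adapted to $\Q$-curves, by summing over Atkin--Lehner conjugates, in \cite{Ellenberg}, \cite{LeFourn} and \cite{HKL}. We need the following input, which is the case $d=1$ of the results of Parent \cite{Parent} on the winding quotient.

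\begin{theorem}\label{parent}
There is an absolute constant $q_0$ with the following property. Let $q\ge q_0$ be a power of a prime $p$, and let $\ell=3$, or $\ell=5$ if $p=3$. Then $J_0(q)$ has a quotient $J$ over $\Q$ such that $J(\Q)$ is finite and the map $f\colon X_0(q)\to J$, $P\mapsto[P-\infty]$, is a formal immersion at $\infty$ in characteristic $\ell$.
\end{theorem}

\begin{proposition}\label{borel}
There is an absolute constant $B$ with the following property. Suppose that $p\nmid M$ and that $E_0$ has ordinary or multiplicative reduction over $k_p$. If $\G$ fixes the image of $\xi$ or of $\eta$ in $\mathbb P^1(\Z/p^\kappa\Z)$, then $p^\kappa\le B$.
\end{proposition}

\begin{proof}
Let $C\subset E_0[p^\kappa]$ be the stable cyclic subgroup. It corresponds to a path of length $\kappa$ in $\T_p$ whose vertices are all fixed by $\G$. It suffices to bound $q=p^{\lceil\kappa/2\rceil}$, and we may assume that $q\ge q_0$. Let $\ell$ be as in Theorem \ref{parent} and let $w$ be a place of $F$ above $\ell$.

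\smallskip\noindent\textbf{Case 1: $E_0$ has potentially multiplicative reduction at $w$.}
The subgroup $\mu_{p^\infty}$ of the Tate curve defines an end of $\T_p$. Our path first moves towards this end and then away from it. So, traversed from one of its two endpoints, it moves towards this end for at least $\lceil\kappa/2\rceil$ steps. These steps define a point $P=(E_1,C_1)\in X_0(q)(F)$, where $E_1$ is central and $C_1$ is the subgroup $\mu_q$ of the Tate curve at $w$.

For $\sigma\in\Gal(F/\Q)$, the conjugate $P^\sigma$ is the image of $P$ under a cyclic isogeny of degree $m_\sigma$, which is prime to $p$. So over $\overline F_w$ the point $P^\sigma$ is again a Tate curve with its subgroup $\mu_q$. It therefore reduces to the cusp $\infty$, and its Tate parameter $s_\sigma$ is its value under the standard formal coordinate at $\infty$.

A cyclic isogeny of degree $m$ multiplies the valuation of the Tate parameter by $a/b$ for some factorization $m=ab$. The $m_\sigma$ are distinct modulo squares, so the valuations of the $s_\sigma$ are pairwise distinct. Let $s$ be the parameter of least valuation.

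The point $R=\sum_\sigma f(P^\sigma)$ lies in $J(\Q)$, so it is torsion. It reduces to $0$ modulo the odd prime $\ell$, and hence $R=0$. On the other hand, in coordinates on the formal group of $J$ we have $f(P^\sigma)=s_\sigma\beta+O(s_\sigma^2)$, where the vector $\beta$ is nonzero modulo $\ell$ by Theorem \ref{parent}. Thus $R$ equals $s\beta$ up to terms of larger valuation, and $R\neq0$. So this case does not occur.

\smallskip\noindent\textbf{Case 2: $E_0$ has potentially good reduction at $w$.}
Let $\lambda$ and $\lambda'$ be the characters of $G_F$ on $C$ and on $E_0[p^\kappa]/C$. Their ratio depends only on the projective action, so it extends to a character of $G_\Q$. Let $\psi$ be the reduction of this extension modulo $q$.

For a prime $p'\ne p$, the group $I_{p'}$ acts unipotently. So on it $(\lambda-1)^2\equiv(\lambda'-1)^2\equiv0\pmod{p^\kappa}$, and $\psi$ is trivial on $I_{p'}$. On the inertia group at $p$, the character $\psi$ factors through $\chi$ by the Kronecker--Weber theorem. For the element $\tau$ of Section \ref{inertiasection} we have $\psi(\tau)=u_0^{\pm1}$. It follows that $(\psi\chi^{\mp1})^{192}$ is unramified at every prime, and hence
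\[
\psi^{192}=\chi^{\pm192}.
\]

The curve $E_0$ has good reduction over $F_w(E_0[4])$, whose residue field has absolutely bounded size $Q$. Let $\phi$ be a Frobenius element of this field. Since $\lambda\lambda'=\chi$, we get
\[
\operatorname{tr}\rho_p(\phi^{384})\equiv Q^{192}\bigl(\psi(\phi)^{192}+\psi(\phi)^{-192}\bigr)\equiv Q^{384}+1\pmod q .
\]
By the Hasse bound, the left side is an integer of absolute value at most $2Q^{192}<Q^{384}+1$. So $q$ divides a nonzero integer of bounded size.
\end{proof}

\subsection{A linear bound for the orbit}

\begin{proposition}\label{linear}
There is an absolute constant $c>0$ such that, for every prime $p$ and every $z_p$ with $x_p$ of order $p^n$,
\[
\#(\Gamma_pz_p)\ge \frac{c\,p^n}{n+1}.
\]
\end{proposition}

\begin{proof}
Suppose first that $E_0$ has supersingular reduction over $k_p$. The stabilizer of $z_p$ in $I_p$ defines an extension of $k_p$ of degree $\#(I_pz_p)$. Over this extension, a curve isogenous to $E_0$ has a rational point of order $p^n$, which lies in the formal group. By \cite[Theorem IV.6.1]{Silverman}, the absolute ramification index is at least $\varphi(p^n)$. Hence $\#(I_pz_p)\ge\varphi(p^n)/96$, and Lemma \ref{inertia} gives the claim.

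Now suppose that the reduction is ordinary or multiplicative. For $g\in\G$, put $\pi'=g\pi g^{-1}$ and $t'(u)=gt(u)g^{-1}\in\Gamma_p$. Let $\xi'$ and $\eta'$ be primitive vectors of $L_{0,p}$ spanning the image and kernel of $\pi'$. Since $\pi(y)=\frac{y\wedge\eta}{\xi\wedge\eta}\,\xi$, we have
\begin{equation}\label{cross}
\det(\pi+\pi')=\pm\frac{(\xi\wedge\xi')(\eta\wedge\eta')}{(\xi\wedge\eta)(\xi'\wedge\eta')}.
\end{equation}
Put $\nu=v_p(\xi\wedge\xi')+v_p(\eta\wedge\eta')$. We claim that $g$ can be chosen with $p^\nu\le B^2$.

If $p\mid M$, choose $g$ inverting the stable edge. The ends of $\T_p$ defined by $\xi$ and $\xi'$ then lie on opposite sides of this edge. The line joining them passes through $L_{0,p}$, so $\xi\wedge\xi'$ is a unit. The same holds for $\eta\wedge\eta'$, and $\nu=0$.

If $p\nmid M$, let $\kappa\geq 1$ be minimal with $p^\kappa>B$. By Proposition \ref{borel}, the stabilizers of $\xi$ and $\eta$ in $\mathbb P^1(\Z/p^\kappa\Z)$ are proper subgroups of $\G$. A group is not a union of two proper subgroups, so some $g$ lies in neither. For this $g$ we have $\nu\le2(\kappa-1)$, which proves the claim.

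Give $U$ its Haar probability measure and consider the map
\[
U\times U\to\Gamma_pz_p,\qquad(u,v)\mapsto t(u)t'(v)z_p .
\]
Suppose that $(u,v)$ and $(u_1,v_1)$ have the same image, and put $a=u/u_1-1$ and $b=v_1/v-1$. We have
\[
t(u)t'(v)-t(u_1)t'(v_1)=t(u_1)\,(a\pi-b\pi')\,t'(v).
\]
By Lemma \ref{elementary}(1), the determinant of this matrix is divisible by $p^n$. As $\det(a\pi-b\pi')=-ab\det(\pi+\pi')$, equation \eqref{cross} gives
\[
v_p(a)+v_p(b)\ge n-\nu .
\]

For $j\ge0$, the set of $u\in U$ with $v_p(u-1)\ge j$ has measure at most $192/\varphi(p^j)\le384p^{-j}$. Summing over the ways of splitting $n-\nu$, we see that every fibre of our map has measure at most $384^2(n+1)p^{\nu-n}$. So the image has at least $p^n/(384^2B^2(n+1))$ elements.
\end{proof}

\subsection{Primes dividing the level}

\begin{proof}[Proof of Theorem \ref{divisibility}]
Let $z$ represent the point of order $N$, and let $H$ be its stabilizer in $\Gamma$. For $p\mid N$, the stable edge gives lattices $L_{0,p}\supset L'_{p}\supset pL_{0,p}$ preserved by $\Gamma$. The two quotients define characters $\lambda_p,\lambda'_p\colon\Gamma\to\F_p^\times$ whose product is the determinant. Conjugation by $g\in\G$ interchanges them if $p\mid m_\sigma$ and preserves them otherwise.

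By Lemma \ref{elementary}(1), the group $H$ is contained in $\ker\lambda_p\cup\ker\lambda_p'$, and hence in one of these kernels. We name the characters so that $\lambda_p$ is trivial on $H$. Let $A=(\Z/N\Z)^\times$, put $\lambda=(\lambda_p)_p$ and $\lambda'=(\lambda'_p)_p$, and let $\overline\Gamma\subset A\times A$ be the image of $(\lambda,\lambda')$. By Lemma \ref{degree}, the number $[F:\Q]\cdot\#\lambda(\Gamma)$ divides $2d$. The group $D=(\lambda\lambda')(\Gamma)$ is the image of $G_F$ in $A$ under $\chi$, so $\varphi(N)$ divides $[F:\Q]\cdot\#D$. It therefore suffices to show that $\#D$ divides $\#\lambda(\Gamma)$.

Put
\[
X=\{a\in A:(1,a)\in\overline\Gamma\},\qquad Y=\{a\in A:(a,a^{-1})\in\overline\Gamma\}.
\]
Then $\#\overline\Gamma=\#\lambda(\Gamma)\cdot\#X=\#D\cdot\#Y$, so we must show that $\#X$ divides $\#Y$.

For $\sigma\in\Gal(F/\Q)$, let $e_\sigma$ be the projection of $A=\prod_{p\mid N}\F_p^\times$ onto the factors with $p\mid m_\sigma$. For $a\in X$, conjugating $(1,a)$ by an element above $\sigma$ and dividing by $(1,a)$ gives $(e_\sigma a,(e_\sigma a)^{-1})$. Hence $e_\sigma X\subset Y$ for all $\sigma$.

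Fix a prime $\ell$, and let $\mathcal O$ be the ring of integers of an unramified extension of $\Q_\ell$ of large degree. Every $p\mid N$ divides some $m_\sigma$. So we can choose $c_\sigma\in\mathcal O$ such that $\sum_{\sigma:\,p\mid m_\sigma}c_\sigma$ is a unit for each $p\mid N$. Then $\sum_\sigma c_\sigma e_\sigma$ is an automorphism of $A\otimes_\Z\mathcal O$ which maps $X\otimes\mathcal O$ into $Y\otimes\mathcal O$. Comparing lengths gives $v_\ell(\#X)\le v_\ell(\#Y)$.
\end{proof}

\section{Torsion at large non-special primes}\label{nonspecial}

In this section $p>1000$, and $\overline G_p$ has no orbit of size at most $2$ on $\mathbb P^1(\F_p)$. We regard $\GL_2(\Z_p)$ as the subgroup of $\GL_2(\widehat\Z)$ of elements which are trivial at all other primes.

\subsection{Possible images}

\begin{lemma}\label{images}
One of the following holds.
\begin{enumerate}
\item The group $\overline G_p$ contains $\PSL_2(\F_p)$, and $\Gamma$ contains $\SL_2(\Z_p)$.
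\item The group $\overline G_p$ lies in the normalizer of a non-split Cartan subgroup, and $\Gamma$ contains $G=\rho_p(I_p)$. The reduction of $G$ modulo $p$ has index at most $96$ in a non-split Cartan subgroup. Moreover, there is a plane $\mathfrak s\subset M_2(\F_p)$, all of whose nonzero elements are invertible, such that the reduction of $G$ modulo $p^2$ contains $1+p\mathfrak s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the action of $I_p$ on $E_0[p]$, following \cite[\S1]{Serre72}. Let $e\le96$ be the degree of $k_p$ over $\Q_p^{\rm nr}$. In the supersingular case, let $a_p$ be the coefficient of $T^p$ in the multiplication by $p$ on the formal group. The vertices of the Newton polygon of this series are among $(1,1)$, $(p,v_p(a_p))$ and $(p^2,0)$. There are three possibilities.
\begin{itemize}
\item[(a)] The reduction is ordinary or multiplicative. Then $t(u_0)$ is diagonalizable modulo $p$, of projective order at least $(p-1)/192>5$.
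\item[(b)] The reduction is supersingular and $v_p(a_p)=j/e$ with $0<j<e$. Then some points of order $p$ have valuation $j/(ep(p-1))$. So the image of $I_p$ modulo $p$ has order divisible by $p$.
\item[(c)] The reduction is supersingular and $v_p(a_p)\ge1$. Then the points of order $p$ have valuation $1/(p^2-1)$, and those of order $p^2$ have valuation $1/(p^2(p^2-1))$. The $I_p$-orbits of the former have at least $(p^2-1)/96$ elements. The orbits of the latter have size divisible by $p^2$.
\end{itemize}
In each case, Lemma \ref{inertia} shows that the image of $\Gamma_p$ in $\PGL_2(\F_p)$ is a nontrivial normal subgroup of $\overline G_p$.

Suppose that $\overline G_p$ contains $\PSL_2(\F_p)$. Then so does the image of $\Gamma_p$. The closed commutator subgroup of $\Gamma_p$ therefore surjects onto $\SL_2(\F_p)$, and it equals $\SL_2(\Z_p)$ by \cite[IV, \S3.4, Lemma 3]{Serre68}. Every pro-$p$ element of $\Gamma_p$ lifts to a pro-$p$ element of $\Gamma^{(p)}$. Such a lift is trivial at each $\ell<p$, because $p\nmid\ell(\ell^2-1)$. As $\SL_2(\Z_p)$ is generated by pro-$p$ elements, (1) holds.

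Suppose instead that $\overline G_p$ does not contain $\PSL_2(\F_p)$. We apply Dickson's classification \cite[\S2]{Serre72} and the assumption on orbits. They show that $\overline G_p$ has order prime to $p$, and that it either lies in the normalizer of a non-split Cartan subgroup or is one of $A_4$, $S_4$, $A_5$. This rules out (a) and (b), so we are in case (c). The reduction is good, so $G=\rho(I_p)\subset\Gamma$.

The image of $I_p$ modulo $p$ is tame, hence generated by one element $\gamma$. The order of $\gamma$ is at least $(p^2-1)/96>p-1$, so $\mathfrak c=\F_p[\gamma]$ is a field with $p^2$ elements. The element $\gamma^{p-1}$ has order at least $(p+1)/96>5$, which excludes $A_4$, $S_4$ and $A_5$.

It remains to find $\mathfrak s$. Let $\mathfrak g$ be the space of $X\in M_2(\F_p)$ such that $1+pX$ lies in $G$ modulo $p^2$. The orbits on points of order $p^2$ have size divisible by $p^2$, so $\dim\mathfrak g\ge2$. Write $M_2(\F_p)=\mathfrak c\oplus\mathfrak c'$, where $\mathfrak c'$ consists of the $\mathfrak c$-antilinear maps. Conjugation by $\gamma$ preserves $\mathfrak g$ and is trivial on $\mathfrak c$. It acts irreducibly on $\mathfrak c'$, through multiplication by $\gamma^{1-p}\notin\F_p$. Hence either $\mathfrak g\supset\mathfrak c'$ or $\mathfrak g=\mathfrak c$. We take $\mathfrak s=\mathfrak c'$ or $\mathfrak s=\mathfrak c$ accordingly.
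\end{proof}

\subsection{Orbits in the non-split case}

\begin{proposition}\label{cartan}
In case \textup{(2)} of Lemma \ref{images}, let $x_p$ have order $p^n$ with $n\ge1$. Then $\#(Gz_p)\ge p^{3n/2}/100$. If $L_p=L_{0,p}$, then $\#(Gz_p)\ge p^{2n}/100$.
\end{proposition}

\begin{proof}
Let $H$ be the stabilizer of $z_p$ in $G$. Put $G_0=G$ and $G_j=G\cap(1+p^jM_2(\Z_p))$ for $j\geq1$, and put $H_j=H\cap G_j$. Then
\[
[G:H]\ge\prod_{j=0}^{n-1}i_j,\qquad\text{where } i_j=[G_j:H_jG_{j+1}].
\]
By Lemma \ref{elementary}(1), each $h\in H$ satisfies $\det(h-1)\equiv0\pmod{p^n}$. The identity is the only element of a non-split Cartan subgroup with eigenvalue $1$. So $i_0\ge(p^2-1)/96\ge p^2/100$.

For $j\ge1$, the map $1+p^jX\mapsto X$ identifies $G_j/G_{j+1}$ with a subspace of $M_2(\F_p)$. Taking $p^{j-1}$-th powers of elements of $G_1$ shows that this subspace contains $\mathfrak s$. Let $\mathfrak h_j$ be the image of $H_j$. If $2j<n$, the congruence for $\det(h-1)$ shows that every matrix in $\mathfrak h_j$ is singular. Then $\mathfrak h_j\cap\mathfrak s=0$, and $i_j\ge p^2$.

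For the remaining $j$, rescale $z_p$ so that $L_{0,p}\subset L_p$ with cyclic quotient. There is then a primitive linear form $\theta$ on $L_{0,p}$ with $\theta(L_p)=\Z_p$. A lift of $x_p$ has the form $p^{-a}y$, where $y\in L_{0,p}$ is primitive and $a\ge n$. For $h\in H$ we have $(h-1)p^{-a}y\in L_p$, so
\[
\theta((h-1)y)\equiv0\pmod{p^n}.
\]
Thus for $j<n$, the space $\mathfrak h_j$ lies in the hyperplane $\{X:\theta(Xy)=0\}$. This hyperplane does not contain $\mathfrak s$, since $\mathfrak sy=\F_p^2$. Hence $i_j\ge p$. Multiplying these estimates gives $[G:H]\ge p^{n+\lceil n/2\rceil}/100$.

If $L_p=L_{0,p}$, then $(h-1)y\equiv0\pmod{p^n}$. So $\mathfrak h_j$ consists of singular matrices for all $1\le j<n$, and each of these $i_j$ is at least $p^2$.
\end{proof}

\subsection{Combining the primes}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z=(L,x)$ represent the given point. If $E$ is central, we take $L_0=L$. By Lemmas \ref{degree} and \ref{product},
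\[
2d\ge\prod_{p\mid N}\#(\Gamma_pz_p).
\]
For $p^n\,\|\,N_1$, the factor is at least $cp^n/(n+1)$ by Proposition \ref{linear}. For $p^n\,\|\,N_2$, we apply Lemma \ref{images} together with Lemma \ref{elementary}(2) or Proposition \ref{cartan}. The factor is at least $p^{3n/2}/100$, and at least $p^{2n}/100$ if $E$ is central. The total loss is at most a fixed power of the number of divisors of $N$, which is $O_\varepsilon(N^\varepsilon)$.
\end{proof}

\section{The growth exponent}\label{final}

When $[F:\Q]$ is bounded, the small primes are controlled by the following consequence of the uniform open image theorem of Cadoret and Tamagawa \cite{CT}.

\begin{theorem}[{\cite[Proposition 6.1]{BELOV}}]\label{openimage}
Fix positive integers $k$ and $m$. For non-CM elliptic curves over number fields of degree at most $k$, the image of the $m$-adic Galois representation has bounded index in $\prod_{p\mid m}\GL_2(\Z_p)$.
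\end{theorem}

\begin{proof}[Proof of Theorem \ref{exponent}]
A non-CM curve over $\Q$ acquires a point of order $p$ in degree at most $p^2-1$. Together with Theorem \ref{main}, this gives
\[
1/2\le\alpha_0\le\alpha\le1.
\]

Suppose that (E) is false. Then for infinitely many $n$ there is a non-cuspidal non-CM rational point on $X_0^*(n)$. It lifts to a point of $X_1(n)$ of degree at most $2^{\omega(n)}\varphi(n)=n^{1+o(1)}$, and the underlying curve is a $\Q$-curve. Hence $\alpha=1$.

To treat $\alpha_0$, consider the stable paths defining such a rational point. In each path take a vertex nearest to the midpoint. These vertices define a central curve. The parts of the paths leading from them to a farthest endpoint define a cyclic subgroup of order
\[
n'=\prod_{p\mid n}p^{\lceil v_p(n)/2\rceil}\ge\sqrt n .
\]
The curve and the subgroup are defined over the field fixing all the paths pointwise, which has degree at most $2^{\omega(n')}$. So a central curve has a point of order $n'$ in degree at most $n'^{\,1+o(1)}$, and $\alpha_0=1$.

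From now on suppose that (E) is true. Then the level and the special primes of all non-CM $\Q$-curves are at most some $n_0\ge1000$. In particular $[F:\Q]\le2^{\omega(M)}$ is bounded. Let $m$ be the product of the primes up to $n_0$, and let $N_m$ and $z_m$ be the parts of $N$ and $z$ at these primes. By Theorem \ref{openimage} and Lemma \ref{elementary}(2), we have $\#(\Gamma z_m)\gg N_m^2$.

For $p\nmid m$, Lemma \ref{images} gives a subgroup $\Delta_p\subset\Gamma$ which is trivial away from $p$, namely $\SL_2(\Z_p)$ or $\rho_p(I_p)$. Hence
\begin{equation}\label{smallandlarge}
2d\ge\#(\Gamma z)\gg N_m^2\prod_{p\mid N,\ p\nmid m}\#(\Delta_pz_p).
\end{equation}
By Lemma \ref{elementary}(2) and Proposition \ref{cartan}, this gives $d\gg_\varepsilon N^{3/2-\varepsilon}$ in general, and $d\gg_\varepsilon N^{2-\varepsilon}$ for central curves. So $\alpha\le2/3$ and $\alpha_0=1/2$.

If (S) is true, we enlarge $n_0$ so that $\Delta_p=\SL_2(\Z_p)$ for all $p\nmid m$. Then \eqref{smallandlarge} gives $d\gg N^2\prod_p(1-p^{-2})\gg N^2$, which proves (3).

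If (S) is false, then case (2) of Lemma \ref{images} occurs for arbitrarily large $p$. We use a construction of Bourdon and Najman \cite{BN} (see also \cite{Bourdon}). The field $F'=F(E_0[p])$ has degree at most $2(p^2-1)$ over $F$. Take distinct subgroups $C_1,C_2\subset E_0$ of order $p$. The composite $E_0/C_1\to E_0\to E_0/C_2$ is cyclic of degree $p^2$, and the points of order $p$ in its kernel are defined over $F'$. So the whole kernel is defined over an extension of $F'$ of degree at most $p$. Thus the $\Q$-curve $E_0/C_1$ has a point of order $p^2$ in degree $O(p^3)$. This gives $\alpha\ge2/3$ and proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundedj}]
A non-cuspidal point of degree at most $k$ on $X_0(n)$ gives a point of order $n$ in degree at most $kn$, on a curve whose $j$-invariant has degree at most $k$. So (2) implies (1).

Conversely, assume (1) and fix $k$. Let $E_0$ be a model of $E$ over $F=\Q(j(E))$, with Tate module $L_0$ and Galois representation $\rho$. Put $\Gamma=\pm\rho(G_F)$, and let $\overline G_p$ be the image of $\Gamma$ in $\PGL_2(\F_p)$. A point of order $N$ on $E$ over a field of degree $d$ gives a pair $z=(L_0,x)$ with $\#(\Gamma z)\le2d$.

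An orbit of $\overline G_p$ of size at most $2$ on $\mathbb P^1(\F_p)$ gives a non-CM point of degree at most $2k$ on $X_0(p)$. By (1), there is no such orbit once $p$ is large in terms of $k$. The fields $k_p$ can now be chosen of degree at most $24k$ over $\Q_p^{\rm nr}$. The proofs of Lemmas \ref{inertia} and \ref{images} and of Proposition \ref{cartan} use only such a degree bound, the condition on orbits, and the normality of $\Gamma^{(p)}$. They therefore apply for all $p$ large in terms of $k$, with constants depending on $k$. Together with Theorem \ref{openimage}, they give \eqref{smallandlarge} with $\#(\Delta_pz_p)\gg_k p^{2v_p(N)}$. Hence $d\gg_{k,\varepsilon}N^{2-\varepsilon}$.
\end{proof}

\end{document}
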